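\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\rr{\mathbb R}\def\GG{\mathbb G}\def\one{\mathbf 1}
\def\i{{\rm i}}\def\e{{\rm e}}\def\p{\partial}
\def\cN{\mathcal N}\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cR{\mathcal R}
\def\sH{\mathcal H}\def\fh{\mathfrak h}\def\rP{{\rm P}}
\def\MK{{\rm M}}\def\MI{{\rm M}_{\rm I}}\def\MIUII{{\rm M}_{{\rm I}\cup{\rm II}}}
\def\Sol{{\rm Sol}}\def\WF{{\rm WF}}\def\Ran{\operatorname{Ran}}
\def\sgn{\operatorname{sgn}}\def\coinf{C_{\rm c}^\infty}

\begin{document}
\title[The Unruh state on Kerr--Newman spacetime]{Hadamard property of the Unruh state for massive charged fermions on Kerr--Newman spacetime}
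\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"afner and Klein proved that the Unruh state for massless fermions on a subextreme Kerr spacetime is Hadamard. We prove the Hadamard property for Dirac fields of any mass and charge on every Kerr--Newman black hole, $a^2+Q^2\le M^2$. In the extreme case it holds in the exterior. In the subextreme case it holds on the Kruskal extension off the long horizon containing the past event horizon, and we show that it fails at every point of that horizon.
\end{abstract}
\maketitle

\section{Introduction}

The Unruh state \cite{Un} describes a quantum field long after the collapse of a star to a black hole. To be physically acceptable it must have the Hadamard property, which we use in the microlocal form of \cite{Ra}. For scalar fields this property was proved on the Schwarzschild spacetime in \cite{DMP}, and on certain black holes with positive cosmological constant in \cite{HWZ,Kl}.

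For massless fermions on the Kerr spacetime, G\'erard, H\"afner and Wrochna \cite{GHW} proved it for $|a|\ll M$, and H\"afner and Klein \cite{HK1} reached the range $|a|<M$. The latter authors have since treated bosonic Teukolsky fields in the same range \cite{HK2}. All these results on Kerr use traces on past null infinity, which a massive field does not have. The Unruh state of a massive charged Dirac field on the Kerr--Newman exterior is known from H\"afner's work on the Hawking effect \cite{Ha}, based on the scattering theory of \cite{Da}. Its Hadamard property is listed as unknown in \cite{GHW}, and \cite{HK1} points out that both this case and the extreme case lie outside the existing analysis. To our knowledge they have remained open.

We settle both cases in Theorem \ref{main}, with no restriction on the mass and charge of the field or on the parameters of the black hole. Theorem \ref{sharp} shows that, for subextreme black holes, the region on which we obtain the Hadamard property is the largest possible. A breakdown on the past horizon is expected in the literature, see \cite{HK2} for bosons. For extreme black holes the event horizon is a Cauchy horizon of the exterior, and we make no claim about extensions across it.

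The proof uses no asymptotic completeness at infinity, and so is not affected by the bound states of the extreme case \cite{Sc}. We split the solutions into those which come from the past horizon and their orthogonal complement. The complement has vanishing trace on the horizon and is handled by propagation of singularities. For the first part, singularities of the wrong time orientation could only come from superradiant frequencies. These are separated from the horizon by a potential barrier, and we prove a tunnelling estimate which is uniform up to the superradiant threshold.

Several ideas are borrowed. The description of states by $L^2$ solutions and the use of two Killing fields come from \cite{GHW}. Wave front set bounds from characteristic data go back to \cite{Mo}, among others. That superradiant frequencies are not trapped is central in \cite{DRS} and, for geodesics, in \cite{HK1}. Our multipliers are first order relatives of the frequency localized currents of \cite{DRS}, combined with an Agmon estimate. Theorem \ref{sharp} adapts the scaling argument of Kay and Wald \cite{KW}.

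Sections \ref{sDirac}--\ref{sTraces} introduce the Dirac operator, the spacetime and the traces. The state and the results are given in Section \ref{sState}, and the proofs in Sections \ref{sProof} and \ref{sSharp}.

\section{The Dirac operator}\label{sDirac}

\subsection{Notation}
We write $D_z=\i^{-1}\p_z$, $\one_+=\one_{[0,\infty)}$ and $\one_-=1-\one_+$. Scalar products are antilinear in the first argument. The set of nonzero null covectors is $\cN=\cN^+\cup\cN^-$, where elements of $\cN^+$ are positive on future directed timelike vectors.

\subsection{$L^2$ solutions and states}
On a globally hyperbolic spacetime with electromagnetic potential $A$, consider
\[
\slashed D=g^{jl}\gamma_j(\nabla_l-\i qA_l)+\mu,\qquad \mu\ge0,\quad q\in\rr .
\]
The Dirac current defines a scalar product $(\cdot|\cdot)$ on smooth space-compact solutions of $\slashed D\phi=0$. The completion $\Sol$ embeds continuously in $L^2_{\rm loc}$. Since $(\slashed D-2\mu)\slashed D$ is normally hyperbolic, H\"ormander's theorem applies: outside $\WF(\slashed D\phi)$, the set $\WF(\phi)$ lies in $\cN$ and is invariant under the bicharacteristic flow.

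For a compactly supported $L^2$ spinor $f$, define $\GG f\in\Sol$ by $(\GG f|\phi)=\int\langle f,\phi\rangle$. Up to a bundle automorphism, $\GG$ is the causal propagator. As in \cite{GHW}, a \emph{state} is a gauge invariant quasi-free state, given by operators $C^\pm\ge0$ on $\Sol$ with $C^++C^-=1$. Its two-point functions are $\Lambda^\pm(f,f')=(\GG f|C^\pm\GG f')$. It is \emph{Hadamard} on an open set $O$ if $\WF'(\Lambda^\pm)\subset\cN^\pm\times\cN^\pm$ over $O\times O$.

The next two lemmas are versions of \cite[Theorem 4.3, Lemma 8.6]{GHW}, see also \cite{SVW}.

\begin{lemma}\label{crit}
A state is Hadamard on $O$ if and only if $\WF((C^\pm)^{1/2}\phi)\subset\cN^\pm$ over $O$ for all $\phi\in\Sol$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be an open conic set over a chart with coordinates $z$. By the Banach--Steinhaus theorem, $\mathcal V$ avoids $\WF((C^\pm)^{1/2}\phi)$ for every $\phi$ if and only if
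\begin{equation}\label{BS}
\|(C^\pm)^{1/2}\GG(\e^{\i\xi\cdot z}f)\|=O(|\xi|^{-\infty}),\qquad \xi\in\mathcal C,
\end{equation}
for all test spinors $f$ and closed cones $\mathcal C\not\ni0$ with $\operatorname{supp}f\times\mathcal C\subset\mathcal V$. The square of this norm is a value of $\Lambda^\pm$, which gives necessity. Conversely, \eqref{BS} and the Cauchy--Schwarz inequality place $\WF'(\Lambda^\pm)$ in the product of two copies of $\cN^\pm\cup o$, where $o$ is the zero section. The two wave front sets are then disjoint, so both lie in $\WF'(\Lambda^++\Lambda^-)$. This is the wave front set of the causal propagator, in which neither covector vanishes.
\end{proof}

\begin{lemma}\label{spec}
Let $X$ be a nowhere vanishing vector field. Let $H_X$ be a self-adjoint operator on a Hilbert space continuously embedded in $L^2_{\rm loc}$, acting as $\i^{-1}X$ plus a smooth term of order zero. If $\one_\mp(H_X)\phi$ is in the domain of every power of $H_X$, then $\WF(\phi)\subset\{\pm\xi\cdot X\ge0\}$.
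\end{lemma}
\begin{proof}
Take the upper sign and a chart in which $X$ is constant. For $\nu\ge1$, cut the spectrum at $-\nu/2$ to write $\phi=\phi_1+(H_X+\nu)^n\phi_2$ with $\|\phi_1\|+\|\phi_2\|=O(\nu^{-n})$. Pair this with $\e^{\i\xi\cdot z}f$, where $\xi\cdot X=-\nu$. After integration by parts the powers of $\nu$ in $(H_X+\nu)^n$ cancel, so the pairing is $O(\nu^{-n})$.
\end{proof}

\section{The Kerr--Newman spacetime}\label{sKN}

\subsection{The exterior}
Let $M>0$ and $a^2+Q^2\le M^2$. The case of equality is called \emph{extreme}. Set
\[
r_\pm=M\pm\sqrt{M^2-a^2-Q^2},\qquad\Delta=(r-r_+)(r-r_-),\qquad\rho^2=r^2+a^2\cos^2\theta .
\]
The exterior $\MI=\rr_t\times(r_+,\infty)_r\times\mathbb S^2_{\theta,\varphi}$ carries
\begin{gather*}
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\varphi-a\,dt\big)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2,\\
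A=-\frac{Qr}{\rho^2}(dt-a\sin^2\theta\,d\varphi).
\end{gather*}
The timelike field $(r^2+a^2)\p_t+a\p_\varphi$ is future directed. We put
\[
\alpha=\frac{\sqrt\Delta}{r^2+a^2},\quad\Omega=\frac a{r^2+a^2},\quad\Phi=\frac{Qr}{r^2+a^2},\quad\kappa=\frac{r_+-r_-}{2(r_+^2+a^2)},
\]
and denote by $\Omega_\sH,\Phi_\sH$ the values of $\Omega,\Phi$ at $r_+$. Note that $|a|\alpha\le\frac12$. Define functions of $r$ by
\[
dx=\frac{r^2+a^2}\Delta dr,\quad d\Theta=\Omega\,dx,\quad d\Xi=\Phi\,dx,\quad d\tilde x=\sqrt{1-a^2\alpha^2}\,dx .
\]
If $\kappa>0$ we require $\Theta-\Omega_\sH x$ and $\Xi-\Phi_\sH x$ to vanish at $r_+$. The function $x$ ranges over $\rr$, and $\tilde x-x$ is bounded and smooth up to $r_+$. The covectors $d(t\pm\tilde x)$ have Lorentzian square $-\rho^{-2}a^2\cos^2\theta\le0$. Hence $\{t=0\}$ is a Cauchy surface of $\MI$, and space-compact solutions are supported in sets $\{|x|\le|t|+C\}$.

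We recall the separable form of the Dirac equation \cite{Ch,Pa,FKSY}. Write $\phi$ in Carter's symmetric frame and multiply its two chiral parts by $\Delta^{1/4}(r\pm\i a\cos\theta)^{1/2}$. The resulting function $u(t,x)$ takes values in the space $\fh$ of $L^2$ sections of two copies of the spinor bundle of $\mathbb S^2$. The equation $\slashed D\phi=0$ becomes
\begin{equation}\label{dirac}
\begin{gathered}
(D_t+\Gamma^1D_x+\Omega D_\varphi+q\Phi+\alpha\cD)u=0,\\
\cD=\slashed D_{\mathbb S^2}+a\sin\theta\,\Gamma^3D_t+\mu a\cos\theta\,\Gamma^5+\mu r\Gamma^0 .
\end{gathered}
\end{equation}
Here $\Gamma^0,\Gamma^1,\Gamma^2,\Gamma^3,\Gamma^5$ are anticommuting Hermitian involutions, and
$\slashed D_{\mathbb S^2}=\Gamma^2(D_\theta-\frac\i2\cot\theta)+\Gamma^3(\sin\theta)^{-1}D_\varphi$ is the Dirac operator of the round sphere. The eigenvalues $m$ of $D_\varphi$ lie in $\mathbb Z+\frac12$, and $|\slashed D_{\mathbb S^2}|\ge|m|$ on the eigenspace $\fh_m$. The conserved norm is
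\[
\|\phi\|^2=\int_\rr\langle u(t,x),Nu(t,x)\rangle\,dx,\qquad N=1+a\alpha\sin\theta\,\Gamma^3,\qquad\tfrac12\le N\le\tfrac32 .
\]
We write $|\cdot|$ for the norm of $\fh$, and $u=u_++u_-$ for the splitting into the eigenspaces $\fh^\pm$ of $\Gamma^1$. The operator $\cD$ exchanges $\fh^+$ and $\fh^-$.

\subsection{The star-Kerr extension}
In the coordinates $s=t-x$, $r$, $\theta$, $\varphi-\Theta$, the metric extends to $r>M/2$. The past horizon is $\sH_-=\{r=r_+\}$. The substitution $u=\e^{-\i q\Xi}(v_++\sqrt\Delta\,v_-)$ amounts to a gauge transformation and a boost to a frame regular on $\sH_-$. It turns \eqref{dirac} into
\begin{equation}\label{star}
D_rv_++\cD v_-=0,\qquad\big(2\mathcal K-\Delta D_r+\tfrac\i2\Delta'\big)v_-+\cD v_+=0,
\end{equation}
where $\mathcal K=(r^2+a^2)D_s+aD_\varphi+qQr$, and $D_t$ is replaced by $D_s$ in $\cD$. This system is symmetric hyperbolic for the time function $s+r$, because $2(r^2+a^2)-\Delta>a^2\sin^2\theta$ for $r>M/2$.

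\subsection{The Kruskal extension}
Let $\kappa>0$. In the coordinates
\[
U=\e^{-\kappa(t-x)},\qquad V=\e^{\kappa(t+x)},\qquad\theta,\qquad\varphi^\#=\varphi-\Omega_\sH t,
\]
the metric and the potential $A+\Phi_\sH dt$ extend analytically to the Kruskal manifold $\MK$, on which $r>r_-$ is a function of $UV$ \cite{Ca}. We have $\MI=\{U>0,V>0\}$ and set
\[
\MIUII=\{V>0\},\qquad\sH=\{V=0\},\qquad\sH'=\{U=0\}.
\]
Thus $\sH_-=\sH\cap\{U>0\}$, and $-\p_U$ is the future directed null generator of $\sH$.

The surface $\Sigma=\{U=V\}$ is a Cauchy surface. Indeed, put $(\tilde U,\tilde V)=\e^{\kappa(\tilde x-x)}(U,V)$. Then $d\tilde V$ and $-d\tilde U$ are independent, causal and future pointing, so $\tilde V-\tilde U$ is a temporal function. A past directed causal curve in $\{U\le V\}$ stays in a compact set $\{\tilde U_0\le\tilde U\le\tilde V\le\tilde V_0\}$ and is therefore extendible. The same argument applies to the future.

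The substitution $u=\e^{-\i q\Phi_\sH t}(U^{1/2}\psi_++V^{1/2}\psi_-)$ gives the equation in a frame and gauge regular on $\MK$:
\begin{equation}\label{krus}
(2\kappa D_V+U\beta)\psi_++\tilde\alpha\cD_-\psi_-=0,\qquad(-2\kappa D_U+V\beta)\psi_-+\tilde\alpha\cD_+\psi_+=0 .
\end{equation}
Here $\tilde\alpha=\alpha/\sqrt{UV}$ and $\beta=((\Omega-\Omega_\sH)D_\varphi+q(\Phi-\Phi_\sH))/(UV)$ have coefficients analytic in $UV$. The operator $\cD_\pm$ is $\cD$ with $D_t$ replaced by $\kappa(VD_V-UD_U\pm\frac\i2)-\Omega_\sH D_\varphi-q\Phi_\sH$.

It follows that $(\cR\psi)(U,V)=\Gamma^1\psi(-U,-V)$ is a unitary involution of $\Sol(\MK)$. It exchanges $\cN^+$ and $\cN^-$ in wave front sets. Splitting the Cauchy data on $\Sigma$ gives
\[
\Sol(\MK)=\Sol(\MI)\oplus\cR\,\Sol(\MI).
\]
We denote by $E$ the projection onto the first summand, which is restriction to $\MI$.

\subsection{Killing vector fields}
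Time translations and rotations act unitarily on $\Sol(\MI)$, with commuting self-adjoint generators $H=D_t$ and $L=D_\varphi$. The generator associated with $v_\sH=\p_t+\Omega_\sH\p_\varphi$ is $H_\sH=H+\Omega_\sH L+q\Phi_\sH$.

\subsection{Hamiltonian flow}
For a covector $\xi$ put $K_\xi(r)=(r^2+a^2)\xi_t+a\xi_\varphi$. A null covector over $\MI$ is in $\cN^+$ exactly when $K_\xi>0$ at its base point.

\begin{lemma}\label{flow}
A bicharacteristic in $\cN^\pm$ over $\MI$ with $\pm\xi_t\le0$ crosses $\sH_-$ transversally in the past.
\end{lemma}
\begin{proof}
Take the upper sign. The quantities $\xi_t$, $\xi_\varphi$ and $G_\theta=\xi_\theta^2+(a\sin^2\theta\,\xi_t+\xi_\varphi)^2/\sin^2\theta$ are conserved, and $\dot r^2=K_\xi^2-\Delta G_\theta$ in a suitable future directed parameter. We have $G_\theta>0$, since otherwise $K_\xi=\rho^2\xi_t\le0$.

The function $K_\xi$ is nonincreasing, so $K_\xi(r_+)>0$. On $\{K_\xi>0\}$ the function $K_\xi^2/\Delta$ decreases from $+\infty$ to $0$ with negative derivative. So there is exactly one turning point, it is simple, and the curve stays below it. Towards the past, $r$ therefore reaches $r_+$ in finite parameter, with $\dot r>0$ on the last segment.

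In star-Kerr coordinates the null condition reads $\Delta\xi_r^2-2K_\xi\xi_r+G_\theta=0$, and $\dot r=K_\xi-\Delta\xi_r$. Thus $\xi_r=G_\theta/(K_\xi+\dot r)$ stays bounded, and the curve continues through $r_+$ with $\dot r=K_\xi(r_+)>0$.
\end{proof}

\section{Traces}\label{sTraces}

\subsection{Traces on $\sH_-$}
For $f\in L^2(\rr_s;\fh^\pm)$ put $(J_\mp f)(t,x)=\e^{\mp\i q\Xi}f(t\mp x,\theta,\varphi\mp\Theta)$.

\begin{proposition}\label{wave}
There are isometries $W_\mp:L^2(\rr;\fh^\pm)\to\Sol(\MI)$ such that the function $u$ representing $W_\mp f$ satisfies $\|u(t)-J_\mp f(t)\|_{L^2}\to0$ as $t\to\mp\infty$. They intertwine $(D_s,D_\varphi)$ with $(H,L)$.
\end{proposition}
\begin{proof}
We treat $W_-$ by Cook's method; the proof for $W_+$ is symmetric. Let $f=(2\mathcal K+\frac\i2\Delta')|_{r_+}f_0$ with $f_0\in\coinf$. Such $f$ are dense, since this operator is a Fourier multiplier which is nonzero almost everywhere. With a cutoff $\eta(r)$ equal to $1$ near $r_+$, put $v_+=\eta f$ and $v_-=-\eta\,\cD|_{r_+}f_0$.

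The left-hand sides in \eqref{star} are then $O(1)$ and $O(r-r_+)$. They enter \eqref{dirac} with the factors $\alpha\sqrt\Delta$ and $\alpha$. The error in \eqref{dirac} is therefore $O(\Delta)$, and is supported in $|t-x|\le C$. Since $\Delta\,dx=(r^2+a^2)dr$, its $L^2$ norm is integrable as $t\to-\infty$. Duhamel's formula gives a unique solution with the stated asymptotics. Its norm is $\|f\|$, because $N\to1$ as $x\to-\infty$. The remaining assertions follow from density and uniqueness.
\end{proof}

We set $T=W_-^*$ and $\rP=W_-W_-^*$. The projection $\rP$ commutes with $H$ and $L$.

\begin{proposition}\label{trace}
If $\phi\in\Sol(\MI)$ is smooth and space-compact, then $v$ is smooth up to $\sH_-$ and $T\phi=v_+|_{\sH_-}$. For every $\phi\in\Sol(\MI)$, the extension of $v$ by zero to $r<r_+$ is locally $L^2$ and solves \eqref{star} with right-hand side $(-\i\,T\phi\,\delta(r-r_+),0)$.
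\end{proposition}
\begin{proof}
Let $\phi$ be smooth and space-compact. For large $c$, its restriction to $\{s+r=c\}$ is compactly supported in $r>r_+$. Solve \eqref{star} backwards from this slice. The coefficient of $D_r$ on $\sH_-$ is ${\rm diag}(1,0)\ge0$. Hence the solution in $r\ge r_+$ is independent of how the system is continued to $r<r_+$, it is smooth, and its energy on each slice $\{s+r=c',\,r\ge r_+\}$ is at most $\|\phi\|^2$.

For $f\in\coinf$ we obtain
\[
(W_-f|\phi)=\lim_{t\to-\infty}\int\langle J_-f,Nu\rangle dx=\int\langle f,v_+|_{\sH_-}\rangle ds .
\]
The last assertion for such $\phi$ is Leibniz's rule. It extends to all $\phi$ by the energy bound and the boundedness of $T$.
\end{proof}

\subsection{Traces on the long horizons}
Let $\kappa>0$ and $L^2(\sH)=L^2(\rr,\kappa^{-1}dU;\fh^+)$. The map
\[
f\mapsto U^{-1/2}\e^{\i q\Phi_\sH s}f(s,\theta,\varphi^\#+\Omega_\sH s),\qquad U=\e^{-\kappa s},
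\]
identifies $L^2(\rr_s;\fh^+)$ with the subspace of $L^2(\sH)$ supported in $U>0$. It takes $v_+|_{\sH_-}$ to $\psi_+|_{\sH_-}$.

Smooth solutions with data supported away from $U=V=0$ are dense in $\Sol(\MK)$. On them define $T_\sH\phi=\psi_+|_\sH$. This is $TE\phi$ for $U>0$ and the reflection of $TE\cR\phi$ for $U<0$. So $T_\sH$ extends to $\Sol(\MK)$, with $T_\sH T_\sH^*=1$. By continuity, $\one_{V>0}\psi$ solves \eqref{krus} with right-hand side
\begin{equation}\label{jump}
(-2\i\kappa\,T_\sH\phi\,\delta(V),\,0).
\end{equation}
In the same way $T_{\sH'}\phi=\psi_-|_{\sH'}$ is bounded, and $ET_{\sH'}^*=W_+\one_{V>0}$ under the analogous identification.

\begin{lemma}\label{char}
\begin{enumerate}
\item If $\phi\in\Sol(\MI)$ and $T\phi=0$, then $\WF(\phi)$ meets no bicharacteristic which crosses $\sH_-$ transversally.
\item Let $\kappa>0$, $\phi\in\Sol(\MK)$ and $T_\sH\phi\in\Ran\one_\pm(-D_U)$. Then over $\{V>0\}$, $\WF(\phi)$ meets no bicharacteristic in $\cN^\mp$ which crosses $\sH$ transversally.
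\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition \ref{trace}, the extension by zero is a solution across $\sH_-$, and it is smooth for $r<r_+$.

(2) By Lemma \ref{spec}, the wave front set of \eqref{jump} lies in $\{V=0,\ \pm\xi_U\le0\}$. A transversal bicharacteristic in $\cN^\mp$ has $\pm\xi_U>0$ on $\sH$. So the regularity of $\one_{V>0}\psi$ propagates along it from $V<0$ to $V>0$.
\end{proof}

\section{The Unruh state}\label{sState}

Put $\chi^\pm(k)=(1+\e^{\mp2\pi k/\kappa})^{-1}$ if $\kappa>0$, and $\chi^\pm=\one_\pm$ if $\kappa=0$.

\begin{definition}
The \emph{Unruh state} on $\MI$ has covariances
\[
C^\pm_{\MI}=\chi^\pm(H_\sH)\rP+\one_\pm(H)(1-\rP).
\]
If $\kappa>0$, the \emph{Unruh state} on $\MK$ is the pure state given by the projections
\[
C^\pm_\MK=T_\sH^*\one_\pm(-D_U)T_\sH+\one_\pm(H)(1-\rP)E+\cR\,\one_\mp(H)(1-\rP)E\cR .
\]
\end{definition}

We have $\cR C^\pm_\MK\cR=C^\mp_\MK$. On $\sH_-$ the operator $H_\sH$ acts as $-\kappa(UD_U-\frac\i2)$, and a Mellin transform gives the identity
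\begin{equation}\label{mellin}
\one_{U>0}\one_\pm(-D_U)\one_{U>0}=\chi^\pm\big(-\kappa(UD_U-\tfrac\i2)\big)\quad\text{on }L^2(\rr_+),
\end{equation}
also used in \cite{GHW}. Hence $C^\pm_\MK$ restricts to $C^\pm_{\MI}$.

For $\mu=Q=0$ and $|a|<M$, the kernel of $T$ consists of the solutions coming from past null infinity \cite[Proposition 7.1]{GHW}. On each chirality we then recover the state of \cite{GHW,HK1}. In particular the following theorem contains the main result of \cite{HK1}.

\begin{theorem}\label{main}
Let $M>0$, $a^2+Q^2\le M^2$, $\mu\ge0$ and $q\in\rr$.
\begin{enumerate}
\item The Unruh state on $\MI$ is Hadamard.
\item If $a^2+Q^2<M^2$, the Unruh state on $\MK$ is Hadamard on $\MK\setminus\sH$, and in particular on $\MIUII$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $a^2+Q^2<M^2$, $\mu\ge0$ and $q\in\rr$. No state on $\MK$ which restricts to the Unruh state on $\MI$ is Hadamard in a neighbourhood of any point of $\sH$.
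\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sProof}

\subsection{Preparations}
For $\omega\in\rr$ and $m\in\mathbb Z+\frac12$ set
\begin{gather*}
K(r)=(r^2+a^2)\omega+am+qQr,\qquad k=\frac{K(r_+)}{r_+^2+a^2},\qquad y=\frac K{\sqrt\Delta},\\
\cA=\slashed D_{\mathbb S^2}+a\omega\sin\theta\,\Gamma^3+\mu a\cos\theta\,\Gamma^5,\qquad B=y+\cA+\mu r\Gamma^0 .
\end{gather*}
Thus $k$ is the value of $H_\sH$ when $(H,L)=(\omega,m)$. After a Fourier transform in $t$, equation \eqref{dirac} with a source becomes
\begin{equation}\label{ode}
\Gamma^1D_xw+\alpha Bw=\tilde F,\qquad w,\tilde F\in L^2(\rr_x;\fh_m).
\end{equation}

The operator $\cA$ is self-adjoint with compact resolvent on $\fh_m$, and it anticommutes with $\Gamma^0$ and $\Gamma^1$. So \eqref{ode} decouples along the finite dimensional spaces $\ker(|\cA|-\lambda)$. We denote the components by $w_\lambda,\tilde F_\lambda$. Since $\alpha B$ is bounded on each of these spaces, $w_\lambda\in H^1(\rr)$, and $w_\lambda\to0$ as $x\to\pm\infty$.

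Let $\zeta(x)$ be real and locally Lipschitz. For $\lambda>0$ let $S=\i\lambda^{-1}\cA\Gamma^1$, a Hermitian involution. From $\p_xw_\lambda=-\i\Gamma^1(\alpha Bw_\lambda-\tilde F_\lambda)$ and the anticommutation relations we get
\begin{align}
&\p_x\langle w_\lambda,\Gamma^1w_\lambda\rangle=-2\operatorname{Im}\langle w_\lambda,\tilde F_\lambda\rangle,\label{flux}\\
&\big|\p_x|w_\lambda|^2\big|\le2\alpha(\lambda+\mu r)|w_\lambda|^2+2|w_\lambda||\tilde F_\lambda|,\label{gron}\\
&\big|\p_x\langle w_\lambda,\zeta Bw_\lambda\rangle-\langle w_\lambda,\p_x(\zeta B)w_\lambda\rangle\big|\le2\|\zeta B\|\,|w_\lambda||\tilde F_\lambda|,\label{mult}\\
&\p_x\langle w_\lambda,Sw_\lambda\rangle\ge2\alpha(\lambda-|y|)|w_\lambda|^2-2|w_\lambda||\tilde F_\lambda|.\label{ell}
\end{align}
For \eqref{mult} we used $\operatorname{Re}\langle Bw,\i\Gamma^1Bw\rangle=0$. For \eqref{ell} we used $-\i S\Gamma^1=\lambda^{-1}\cA$ and $\operatorname{Re}\langle w,\cA\Gamma^0w\rangle=0$. We abbreviate
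\[
e_\lambda=\int_\rr|w_\lambda||\tilde F_\lambda|\,dx .
\]
We also use the variable $\ell$ defined by $d\ell=\alpha\,dx=dr/\sqrt\Delta$, with $\ell(r_+)=0$ if $\kappa>0$.

\subsection{Analysis in the superradiant range}
Fix $r_+<R_0<R_1<R_2$ and put $I_1=[\ell(R_1),\ell(R_2)]$. Consider the frequency set
\[
Z=\{(\omega,m):\ \omega\ge\omega_0,\ \ k<\delta\omega,\ \ K(R_0)\ge0\}.
\]
Here $\omega_0$ is large, $\delta\in(0,\frac18]$ is small if $\kappa>0$, and $\delta=0$ if $\kappa=0$. Constants $c,C,\dots$ depend only on $M,a,Q,\mu,q$ and the $R_j$. If $a=0$, then $Z$ is empty for large $\omega_0$, so we assume $a\ne0$ in this subsection and the next.

On $Z$ we have $|K(r_+)|\le C\omega$ and $|am|\ge(1-\delta)(r_+^2+a^2)\omega-C$. Since $|a|\le r_+$, every eigenvalue $\lambda$ of $|\cA|$ satisfies
\begin{equation}\label{gap}
\lambda\ge|m|-|a|\omega-|a|\mu\ge\frac{3r_+^2}{4|a|}\omega-C\ge\frac{r_+\omega}2 .
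\end{equation}

\begin{lemma}\label{apriori}
There are $d,C_0,C>0$ such that the following holds for all sufficiently small $\delta$ and large $\omega_0$. For each $(\omega,m)\in Z$ there is a compact $\ell$-interval $I$ of length $d$, lying in $\{r_+<r\le R_1\}$, on which $|y|\le r_+\omega/4$, and such that solutions of \eqref{ode} satisfy
\begin{equation}\label{ap}
\frac\omega\lambda\int_{I\cup I_1}|w_\lambda|^2d\ell\le C\e^{C_0\delta\omega}e_\lambda\qquad\text{for all }\lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: monotonicity of $y$.} Put $p=\omega(r+r_+)+qQ$ and $\tau=\sqrt{(r-r_+)/(r-r_-)}\le1$. For large $\omega$ we have $\omega r\le p\le3\omega r$. Moreover
\begin{equation}\label{yr}
y=p\tau+\frac{K(r_+)}{\sqrt\Delta},\qquad\p_ry=\omega\tau+\frac{p(1-\tau^2)}{2\sqrt\Delta}-\frac{K(r_+)(r-M)}{\Delta^{3/2}} .
\end{equation}
Since $\sqrt\Delta\le\tau r$, the first two terms of $\p_ry$ add up to at least $\omega(1+\tau^2)/(2\tau)\ge\omega$. We claim that
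\begin{equation}\label{mono}
\p_ry\ge\omega/2,\qquad|y-r\p_ry|\le C\p_ry
\end{equation}
hold for all $r>r_+$ if $k<0$, and for $\ell\ge d$ if $k\ge0$ and $\delta$ is small in terms of $d$.

If $k<0$, then $r-M\ge\sqrt\Delta$ gives $\p_ry\ge\omega+|K(r_+)|/\Delta$. If $k\ge0$, the last term in \eqref{yr} is $O(\delta\omega)$ for $\ell\ge d$. This proves the first inequality, and also $|y|\le C\p_ry$ for $r\le R_0$. For $r\ge R_0$ we have $y=\omega r+O(\omega)$ and $\p_ry=\omega+O(\omega r^{-2})$. The claim follows.

\emph{Step 2: a multiplier.} Take $\zeta=(|y|+2\lambda)^{-1}$. Then
\[
\p_r(\zeta B)=\zeta^2\Big[\big(2\lambda-\sgn(y)\cA\big)\p_ry+\mu\Gamma^0\big(2\lambda+\sgn(y)(y-r\p_ry)\big)\Big].
\]
Where \eqref{mono} holds, this is at least $\frac12\lambda\zeta^2\p_ry$ for large $\omega_0$, by \eqref{gap}. We also have $\|\zeta B\|\le2$, because $\mu R_0\le\lambda$, and $y\ge\frac\omega2(r-R_0)\ge\mu(r-R_0)$ for $r\ge R_0$. If \eqref{mono} holds for $\ell\ge\ell_0$, integration of \eqref{mult} yields
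\begin{equation}\label{mor}
\int_{\ell_0}^\infty\frac{\lambda\,\p_\ell y}{(|y|+2\lambda)^2}|w_\lambda|^2d\ell\le C\big(|w_\lambda(\ell_0)|^2+e_\lambda\big).
\end{equation}
On any set where $|y|\le C\omega$ and $\p_\ell y\ge c\omega$, the weight is bounded below by a multiple of $\omega/\lambda$. This applies to $I_1$.

\emph{Step 3: the case $k<0$.} We may start \eqref{mor} at the horizon, where the boundary term vanishes. The function $y$ has a unique zero $r_0\in(r_+,R_0]$. Let $I=[\ell(r_0),\ell(r_0)+d]$, with $d\le\ell(R_1)-\ell(R_0)$ and $d\le r_+/(12R_1)$. On $I$,
\[
\p_\ell y=K'-\frac{r-M}{\sqrt\Delta}\,y\le3R_1\omega,\qquad\text{hence}\qquad0\le y\le\frac{r_+\omega}4 .
\]
On the other hand, \eqref{yr} gives
\[
\p_\ell y\ge\frac{p(1-\tau^2)}2+\frac{|K(r_+)|}{\sqrt\Delta}=\frac{p(1-\tau^2)}2+p\tau-y\ge\frac p2-y\ge\frac{r_+\omega}4\quad\text{on }I.
\]
So \eqref{mor} implies \eqref{ap}. These bounds are uniform as $r_0\to r_+$, even when $\kappa=0$.

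\emph{Step 4: the case $0\le k<\delta\omega$.} Now $\kappa>0$, so $\sqrt\Delta$ and $\tau$ are comparable to $\ell$ for $r\le R_0$. There \eqref{yr} gives $0\le y\le C_1\omega(\ell+\delta/\ell)$. Decrease $d$ so that $3d\le\ell(R_0)$ and $3C_1d\le r_+/8$. Then take $\delta\le r_+d/(8C_1)$.

On $I=[2d,3d]$ we have $|y|\le r_+\omega/4$. Put $\ell_1=4C_1\delta\omega/\lambda$. By \eqref{gap}, $\ell_1\le d$ and $|y|\le\lambda/2$ on $[\ell_1,3d]$. Gronwall's lemma applied to \eqref{gron}, starting at the horizon, gives
\[
|w_\lambda(\ell_1)|^2\le2\e^{4\lambda\ell_1}e_\lambda=2\e^{C_0\delta\omega}e_\lambda,\qquad C_0=16C_1 .
\]
Let $Y_1=\int_d^{2d}|w_\lambda|^2d\ell$ and $Y_2=\int_{2d}^{\ell(R_2)}|w_\lambda|^2d\ell$. Integrate \eqref{ell} from $\ell_1$ to $\ell_2$ and average over $\ell_2\in I$. Also average \eqref{mor} over $\ell_0\in[d,2d]$. We obtain
\[
\lambda Y_1\le C\big(\e^{C_0\delta\omega}e_\lambda+Y_2\big),\qquad\frac\omega\lambda Y_2\le C(Y_1+e_\lambda).
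\]
Insert the first inequality in the second. For large $\omega$ the term $CY_2/\lambda$ can be absorbed on the left, and \eqref{ap} follows.
\end{proof}

\subsection{The tunnelling estimate}
\begin{proposition}\label{tunnel}
One can choose $\omega_0$ and $\delta$ as above, and $c,C>0$, with the following property. If $\phi\in\Sol(\MI)$ has Cauchy data $u(0)\in\coinf(\{R_1<r<R_2\})$, with components $u_m(0)$ in $\fh_m$, then
\[
|\widehat{T\phi}(\omega,m)|\le C\e^{-c\omega}\|u_m(0)\|_{H^1}\qquad\text{for almost every }(\omega,m)\in Z .
\]
\end{proposition}

\begin{proof}
For $\epsilon>0$ let $u^\epsilon=\e^{\epsilon t}\one_{t<0}u$ and $w=\int\e^{-\i\omega t}u^\epsilon_m\,dt$. Then $w$ solves \eqref{ode} with
\[
\tilde F=F-\i\epsilon Nw,\qquad F=\i Nu_m(0).
\]
Integrate \eqref{flux} and sum over $\lambda$. Using $N\ge\frac12$ we find
\begin{equation}\label{eps}
\epsilon\|w\|^2\le2\sum_\lambda\int|w_\lambda||F_\lambda|\,dx,\qquad\epsilon\int_{-\infty}^{x_0}|w|^2dx\le|w(x_0)|^2\quad\text{for }x_0\le x(R_1).
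\end{equation}
Put $X=\sum_\lambda\lambda^{-1}\int_{I\cup I_1}|w_\lambda|^2d\ell<\infty$. The first inequality in \eqref{eps} gives
\[
\sum_\lambda e_\lambda\le4\sum_\lambda\int|w_\lambda||F_\lambda|\,dx\le CX^{1/2}\big\||\cA|^{1/2}F\big\|\le C(\omega X)^{1/2}\|u_m(0)\|_{H^1}.
\]
Summing \eqref{ap} over $\lambda$, we conclude that
\begin{equation}\label{X}
\omega X\le C\e^{2C_0\delta\omega}\|u_m(0)\|^2_{H^1}.
\end{equation}

On $I$ we have $F=0$ and $|y|\le\lambda/2$. Let $b=r_+/8$ and $\eta=\e^{b\omega\operatorname{dist}(\ell,\p I)}-1$. Since $b\omega\le\lambda/4$,
\[
|\p_\ell\eta^2|\le\frac\lambda2\eta^2+\frac2\lambda(\p_\ell\eta)^2\le\frac{3\lambda}4\eta^2+\frac{4b^2\omega^2}\lambda .
\]
Multiply \eqref{ell} by $\eta^2$, integrate by parts over $I$, and sum over $\lambda$:
\[
\frac{r_+\omega}8\int_I\eta^2|w|^2d\ell\le4b^2\omega^2X+3\epsilon\,\sup_I\alpha^{-1}\int_I\eta^2|w|^2d\ell .
\]
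For $\epsilon$ small, depending on $(\omega,m)$, the last term is absorbed. The middle third of $I$ then contains a point where $|w|^2\le C\e^{-2bd\omega/3}\omega X$. Choose $\delta\le bd/(6C_0)$. By \eqref{X} and the second inequality in \eqref{eps},
\begin{equation}\label{left}
\limsup_{\epsilon\to0}\ \epsilon\int_{-\infty}^{-1/\epsilon}|w|^2dx\le C\e^{-bd\omega/3}\|u_m(0)\|_{H^1}^2 .
\end{equation}

It remains to relate this to the trace. Define
\[
f_\epsilon(s)=\epsilon\int_{-2/\epsilon}^{-1/\epsilon}\e^{-\epsilon x}\e^{\i q\Xi}u_+^\epsilon(s+x,x,\theta,\varphi+\Theta)\,dx
=\epsilon\int_{-2/\epsilon}^{-1/\epsilon}\e^{\epsilon s}\one_{s+x<0}\,v_+(s,r(x))\,dx .
\]
By the second expression and Proposition \ref{trace}, $f_\epsilon\to T\phi$ locally uniformly. By the first,
\[
\|f_\epsilon\|^2\le\e^4\epsilon\iint|u^\epsilon|^2dx\,dt\le C\|\phi\|^2,\qquad|\hat f_\epsilon(\omega,m)|^2\le\e^4\epsilon\int_{-\infty}^{-1/\epsilon}|w|^2dx .
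\]
Hence $\hat f_\epsilon\to\widehat{T\phi}$ weakly in $L^2$. By Mazur's lemma, convex combinations of the tails of a sequence $\hat f_{\epsilon_j}$ converge almost everywhere, so the pointwise bound \eqref{left} passes to the limit.
\end{proof}

The same estimate holds on the set obtained by reversing the signs of $\omega$, $k$ and $K$ in the definition of $Z$. Indeed, multiplying \eqref{ode} by $-1$ reverses the signs of $\omega,m,q,\epsilon$ and of all the $\Gamma^j$, and the estimates involve only $|\epsilon|$.

\subsection{The exterior}
We prove part (1). Let $\phi\in\Sol(\MI)$ and write
\[
(C^-_{\MI})^{1/2}\phi=\phi_\sH+\phi_\infty,\qquad\phi_\sH=\chi^-(H_\sH)^{1/2}\rP\phi,\qquad\phi_\infty=\one_-(H)(1-\rP)\phi .
\]
Fix $(z,\xi)\in\cN^+$. We show that it belongs to neither wave front set.

If $\xi_t>0$, then $(z,\xi)\notin\WF(\phi_\infty)$ by Lemma \ref{spec}. If $\xi_t\le0$, the same follows from Lemmas \ref{flow} and \ref{char}(1), since $T\phi_\infty=0$.

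If $\xi\cdot v_\sH>0$, then $(z,\xi)\notin\WF(\phi_\sH)$ by Lemma \ref{spec}. So assume $\xi\cdot v_\sH\le0$. Then $K_\xi(r_+)\le0<K_\xi(r(z))$, which forces $\xi_t>0$. Choose $r_+<R_0<R_1<r(z)<R_2$ with $K_\xi(R_0)>0$, and take $Z$ from Proposition \ref{tunnel}. We split $\phi_\sH$ into four parts according to the joint spectrum of $(H,L)$.
\begin{enumerate}
\item[(a)] The part with $\omega<\omega_0$ has wave front set in $\{\xi_t\le0\}$, by Lemma \ref{spec}.
\item[(b)] The part with $\omega\ge\omega_0$ and $K(R_0)<0$ has wave front set in $\{K_\xi(R_0)\le0\}$, by Lemma \ref{spec} for the field $\p_t+\Omega(R_0)\p_\varphi$.
\item[(c)] The part with $\omega\ge\omega_0$, $K(R_0)\ge0$ and $k\ge\delta\omega$ vanishes if $\kappa=0$. If $\kappa>0$, then $\chi^-(k)\le\e^{-2\pi\delta\omega/\kappa}$ there. This part is thus in the domain of every power of $H$, and has wave front set in $\{\xi_t=0\}$.
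\item[(d)] The remaining part is $W_-f$ with $\hat f$ supported in $Z$. Suppose first that $\omega$ is bounded on the support of $\hat f$. For $\phi_0$ as in Proposition \ref{tunnel}, with data $u_0$, Plancherel's theorem gives
\[
|(\phi_0|\e^{\i tH}H^nW_-f)|=|(T\phi_0|\e^{\i tD_s}D_s^nf)|\le C_n\|u_0\|_{H^1}\|f\| .
\]
By approximation we get, without the boundedness assumption,
\[
D_t^nW_-f\in L^\infty\big(\rr_t;H^{-1}(\{R_1<r<R_2\})\big)\qquad\text{for all }n.
\]
Near $z$, the wave front set of this part therefore lies in $\{\xi_t=0\}$.
\end{enumerate}
None of these four sets contains $(z,\xi)$. Hence $\WF((C^-_{\MI})^{1/2}\phi)\subset\cN^-$.

The proof for $C^+_{\MI}$ is the same with signs reversed. The value of $\chi^+$ at $0$ plays no role, because $H_\sH$ has absolutely continuous spectrum on $\Ran\rP$. Lemma \ref{crit} now gives part (1).

\subsection{Across the future horizon}
We prove part (2). Let $\phi\in\Ran C^\pm_\MK$. Since $C^\pm_\MK$ is a projection, the polar decomposition gives
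\[
\Ran(EC^\pm_\MK)=\Ran(EC^\pm_\MK E)^{1/2}=\Ran(C^\pm_{\MI})^{1/2}.
\]
By part (1), $\WF(\phi)\subset\cN^\pm$ over $\MI$.

Consider a bicharacteristic in $\cN^\mp$ through a point of $\{V>0\}$. It meets the Cauchy surface $\Sigma$. If it does so at $V>0$, it passes over $\MI$, and hence avoids $\WF(\phi)$. Otherwise it reaches $\sH$. It does so transversally, because a null geodesic tangent to $\sH$ is a generator. As $T_\sH\phi\in\Ran\one_\pm(-D_U)$, it avoids $\WF(\phi)$ over $\{V>0\}$ by Lemma \ref{char}(2).

Thus $\WF(\phi)\subset\cN^\pm$ over $\{V>0\}$. The same holds over $\{V<0\}$, since $\cR C^\pm_\MK\cR=C^\mp_\MK$. Lemma \ref{crit} completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}\label{sSharp}

\subsection{Absence of total reflection}
\begin{lemma}\label{rellich}
If $\phi\in\Ran W_+\cap\Ran W_-$ and $L\phi=m\phi$, then $\one_{(\mu,\infty)}(H)\phi=0$.
\end{lemma}
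\begin{proof}
Let $w$ be the Fourier transform in $t$ of $u^\epsilon=\e^{-\epsilon|t|}u$. It solves \eqref{ode}, where $\tilde F$ is the Fourier transform of $\i\epsilon\sgn(t)Nu^\epsilon$. By Proposition \ref{wave}, $\|\one_{x>x_0}u(t)\|\to0$ as $t\to\pm\infty$, for every $x_0$. Hence
\begin{equation}\label{abel}
\int_\rr\int_{x_0}^\infty\sum_\lambda|w_\lambda||\tilde F_\lambda|\,dx\,d\omega\le C\epsilon\int\e^{-2\epsilon|t|}\|\one_{x>x_0}u(t)\|^2dt\longrightarrow0\quad\text{as }\epsilon\to0 .
\end{equation}

Let $\omega$ range over a compact subset of $(\mu,\infty)$, and let $\lambda\le n$. For large $r$ we have $c\le B/y\le C$ and $\|\p_r(B/y)\|\le Cr^{-2}$. Apply Gronwall's lemma to \eqref{mult} with $\zeta=1/y$, starting at $+\infty$, and then to \eqref{gron} on a compact interval. This gives
\[
\sup_{x\ge x_0}|w_\lambda(x)|^2\le C\int_{x_0}^\infty|w_\lambda||\tilde F_\lambda|\,dx,
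\]
with $C$ depending on $m$, $n$, $x_0$ and the compact set, but not on $\epsilon$.

Take $h\in\coinf((\mu,\infty)_\omega\times\rr_x;\fh_m)$, and $\eta\in\coinf(-1,1)$ equal to $1$ near $0$. Put $h_n=\eta(\cA/n)h$. By the last bound and \eqref{abel}, $\iint\langle h_n,w\rangle\,dx\,d\omega\to0$ as $\epsilon\to0$. Since $\p_\omega\cA$ is bounded, $\|\p_\omega\eta(\cA/n)\|\le C/n$, so $h_n\to h$ in $H^1(\rr_\omega;L^2)$. Elements of this space have inverse Fourier transforms in $L^1(\rr_t;L^2)$, and $u\in L^\infty(\rr_t;L^2)$. We may therefore let $\epsilon\to0$ and then $n\to\infty$. We find that $\hat u$ vanishes for $\omega>\mu$.
\end{proof}

\subsection{The scaling argument}
Suppose that $C^\pm$ restricts to $C^\pm_{\MI}$ and is Hadamard near $z_0\in\sH$. Let $z_1$ be the point with $U=1$ on the generator through $z_0$. The bicharacteristics over this generator consist of multiples of $dV$, and $dV\in\cN^+$. By Lemma \ref{crit} and propagation of singularities, a fixed conic neighbourhood of $(z_1,\mp dV)$ avoids $\WF((C^\pm)^{1/2}\phi)$ for all $\phi$. So \eqref{BS} holds there.

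Choose cutoffs $\eta_1(U),\eta_2(V)$ and a smooth section $0\ne g_0\in\fh^-$ whose product is supported close to $z_1$. We require $\int\eta_1=\kappa^{-1}$, and $\eta_2=1$ near $0$. For $h\in L^2(\rr)$ and $\nu\ge1$ set
\[
\phi_\nu[h]=\GG\big(\eta_1(U)\eta_2(V)\nu^{1/2}h(\nu V)g_0\big),
\]
where $\GG$ is defined by the pairing $\int\langle\cdot,\psi\rangle dUdV$. Then $\|\phi_\nu[h]\|\le C\|h\|$ uniformly in $\nu$.

By \eqref{BS}, $C^\pm\phi_\nu[h]\to0$ as $\nu\to\infty$ if $\hat h\in\coinf(\{\mp\xi_V>0\})$. By density this holds for all $h\in\Ran\one_\mp(D_V)$. Since $C^++C^-=1$,
\begin{equation}\label{scal}
C^+\phi_\nu[h]-\phi_\nu[\one_+(D_V)h]\to0\qquad\text{in norm, for every }h\in L^2(\rr).
\end{equation}

The flow of $v_\sH$ acts on $\Sol(\MK)$ by the unitary operators
\[
(\mathcal U_\nu\psi)_\pm(U,V)=\nu^{\mp1/2}\psi_\pm(U/\nu,\nu V).
\]
They commute with $E$, and equal $\e^{\i\kappa^{-1}(\log\nu)H_\sH}$ on $\Sol(\MI)$. In particular they commute with $C^+_{\MI}$. For $h\in\coinf(\rr)$, a smooth solution $\phi$ and large $\nu$,
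\[
(\phi_\nu[h]\,|\,\mathcal U_\nu\phi)=\iint\nu\eta_1(\nu U)\langle h(V)g_0,\psi_-(U,V)\rangle\,dU\,dV\longrightarrow(hg_0|T_{\sH'}\phi).
\]
By uniform boundedness, $\mathcal U_\nu^{-1}\phi_\nu[h]\to T_{\sH'}^*(hg_0)$ weakly for every $h\in L^2(\rr)$.

Now take $0\ne h\in\coinf(0,\infty)$, so that $\phi_\nu[h]\in\Sol(\MI)$. Apply $\mathcal U_\nu^{-1}E$ to \eqref{scal} and pass to the weak limit. With $\phi=W_+(hg_0)$, and \eqref{mellin} on $\sH'$, we obtain
\[
C^+_{\MI}\phi=W_+\big(\one_{V>0}\one_+(D_V)h\,g_0\big)=\chi^+(H_\sH)\phi .
\]
By the definition of $C^+_{\MI}$, this says that $\big(\one_+(H)-\chi^+(H_\sH)\big)(1-\rP)\phi=0$. The operator in brackets is injective, because $0<\chi^+<1$. Hence $\phi\in\Ran W_+\cap\Ran W_-$, and the same is true of each component $\phi_m$ of $\phi$ in the eigenspaces of $L$.

Choose $m$ with $\phi_m\ne0$. As a function of $t+x$, the datum of $\phi_m$ is compactly supported, so its Fourier transform is entire and not identically zero. Therefore $\one_{(\mu,\infty)}(H)\phi_m\ne0$, which contradicts Lemma \ref{rellich}. \qed

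\end{document}
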